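\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{definition}{Definition}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\wt}[1]{\langle #1\rangle}
\newcommand{\te}{\tilde\epsilon_n}

\title{A Short Proof of Adaptive Posterior Contraction\\
for Mixed Discrete-Continuous Distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Norets and Pelenis found a minimax lower bound for estimating an anisotropically
smooth discrete-continuous distribution whose discrete support may grow with the
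sample size. They also showed that a latent normal mixture posterior attains it
up to a log factor. We give short, self-contained proofs of both results. The
approximation theory for normal mixtures, which the original argument imports,
is replaced by two explicit steps: taking the positive part of a finite
combination of Gaussian convolutions, and applying Poisson summation on a fixed
grid. The contraction theorem is obtained under weaker assumptions and with a
power of the logarithm that is never larger.

\medskip\noindent\emph{Keywords:} Bayesian nonparametrics, posterior contraction,
minimax rates, normal mixtures, latent variables, Poisson summation.
\end{abstract}

\section{Introduction}

Location mixtures of normals adapt to the unknown smoothness of a density: their
posteriors contract at the minimax rate up to a log factor (\citealp{KRV10};
\citealp{STG13}). Ordered discrete variables can be included by treating them as
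rounded latent continuous variables, as in \citet{CD15}. \citet{NP18}, henceforth
NP, proved that such a model is again nearly optimal, even when the discrete
coordinates have growing supports of different sizes. Their lower bound extends
those of \citet{HT87} and \citet{Efr11}. The paper was published as \citet{NP22};
all numbering and comparisons below refer to the 2018 version.

The difficult part of the contraction theorem is to show that the prior puts
enough mass near the truth. NP rely for this on the proofs in \citet{STG13},
which appear to remain the standard route. There, a signed mixing function is
built from derivatives of the density, made nonnegative, and then made compactly
supported. It is discretized by the moment matching of \citet{GV01,GV07}. The
resulting atoms are separated and embedded in a partition, and two moments of the
log likelihood ratio are bounded, separately in the center and in the tails. NP
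carry this out for each cell of the unsmoothed discrete coordinates, with an
extra assumption to control the latent tails.

Our proof makes three changes.
\begin{enumerate}
\item The mixing function is the positive part of a finite combination of Gaussian
convolutions of the density. One Taylor expansion bounds both the bias and the
mass of the discarded negative part (Lemma \ref{lm:cont}).
\item Half of the kernel's variance is used to move the mixing measure onto a
fixed grid. By Poisson summation, this has a uniformly small \emph{relative}
error and keeps the weights nonnegative (Lemma \ref{lm:grid}). Moment matching,
separation of atoms and partitions are no longer needed.
\item The true latent distribution is conditioned on a large box at the outset.
Afterwards the likelihood ratio is bounded by a power of $n$, so no tail
calculation remains.
\end{enumerate}
We use no result from NP or from the literature on mixtures or posterior
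contraction. The outside tools are Poisson summation, Hoeffding's inequality,
and textbook properties of distances between densities. The lower bound also has
a short proof, which needs no auxiliary smoothness coefficients and no separate
parametric case.

Most ingredients have precedents. The operator in the first step is the classical
van Cittert iteration, used for mixtures by \citet{Rou10} and \citet{KRV10}.
Analyzing such an approximation in Hellinger distance under moment conditions is
the idea of \citet{STG13}. Grids of Gaussian kernels with \emph{signed} weights
appear in regression in \citet{JZ10} and in \citet{NR16}, who use the same
spacing as we do. The relative error bound for one Gaussian is familiar from
lattice cryptography and coding (\citealp{Reg09}; \citealp{LLBS14}). Local moment
matching is another way to obtain a similar number of components
(\citealp{Zha09}; \citealp{MWY24}). The last step follows the scheme of
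\citet{GGV00} with tests in the style of \citet{Yat85}, and the lower bound uses
the method of \citet{Ass83}. Our contribution is to combine these devices into a
proof that bypasses the longer construction.

Section \ref{sec:notation} fixes notation. Section \ref{sec:lower} proves the
lower bound, and Section \ref{sec:upper} proves the contraction theorem. Three
routine lemmas are proved in the Appendix.

\section{Preliminaries and Notation}\label{sec:notation}

An observation is a pair $(y,x)\in\Y\times\R^{d_x}$, where
$\Y=\prod_{i=1}^{d_y}\Y_i$, $\Y_i=\{(j-1/2)/N_i:\ j=1,\ldots,N_i\}$, and the
integers $N_i\ge2$ may depend on $n$. Put $d=d_y+d_x$. The points $j/N_i$,
$0<j<N_i$, cut $\R$ into $N_i$ intervals. Let $A_{y_i}$ be the one containing
$y_i$, and let $A_y=\prod_iA_{y_i}$. A latent density $f$ on $\R^d$ induces
\begin{equation}\label{eq:latent}
p(y,x)=\int_{A_y}f(\tilde y,x)\,d\tilde y .
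\end{equation}
The data $(Y^n,X^n)$ are $n$ independent draws from the density $p_0$ induced by
$f_0$, which may also depend on $n$. Capital letters denote the corresponding
measures.

Fix $\beta_1,\ldots,\beta_d>0$, and write $\wt k=\sum_ik_i/\beta_i$ for a
multi-index $k$. The smoothness class is that of NP.

\begin{definition}\label{def:smooth}
A function $f$ belongs to $\mathcal C^{\beta_1,\ldots,\beta_d,L}$ if, whenever
$\wt k<1$, the derivative $D^kf$ exists and
\[
|D^kf(z+v)-D^kf(z)|\le L(z,v)\sum_j|v_j|^{\beta_j(1-\wt k)}
\]
for all $z$ and all $v$ supported on the coordinates $j$ with
$\wt k+1/\beta_j\ge1$.
\end{definition}

For $J\subset\{1,\ldots,d_y\}$, let $J^c=\{1,\ldots,d\}\setminus J$ and
\[
N_J=\prod_{i\in J}N_i,\qquad
\frac1{\beta_{J^c}}=\sum_{i\in J^c}\frac1{\beta_i},\qquad
\Gamma_{n,J}=\Big[\frac{N_J}n\Big]^{1/(2+1/\beta_{J^c})},\qquad
\Gamma_n=\min_J\Gamma_{n,J}.
\]
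Empty products are $1$ and empty sums are $0$. We write $\phi_\sigma$ for the
centered normal density with independent coordinates and standard deviations
$\sigma_i$, and $\sigma z$ for the coordinatewise product. The constants $c,C$,
and those implicit in $\lesssim$ and $\asymp$, are positive and do not depend on
$n$, the $N_i$, or $y$.

Let $d_{TV}(p,p')=\|p-p'\|_1$, $d_H(p,p')=\|\sqrt p-\sqrt{p'}\|_2$, and
$d_{KL}(p,p')=\int p\log(p/p')$. The first two are also used for unnormalized
nonnegative functions. Recall that $d_H^2\le d_{TV}$, and that none of the three
increases under a measurable map of the observation, such as the rounding in
\eqref{eq:latent}. For probability densities we also have $d_{TV}\le 2d_H$ and
\begin{equation}\label{eq:KLH}
d_{KL}(p,p')\le\Big(3+\log\sup\frac p{p'}\Big)d_H^2(p,p').
\end{equation}
Bounds of this kind are standard \citep{BM98}. To get \eqref{eq:KLH}, put
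$v=\sqrt{p/p'}$ and integrate $2v^2\log v-v^2+1\le(3+2\log_+v)(v-1)^2$ against
$p'$. The latter inequality follows from $\log v\le v-1$, applied directly if
$v\le1$, and after splitting $2v^2=2(v-1)^2+(4v-2)$ if $v>1$.

\section{Lower Bounds on Estimation Rates}\label{sec:lower}

For a constant $L>0$, let $\mathcal P$ consist of all $p$ induced by densities in
$\mathcal C^{\beta_1,\ldots,\beta_d,L}$. The following is Theorem 3.1 of NP.

\begin{theorem}\label{th:lower}
There is $c>0$ such that, for every $n$,
\[
\inf_{\hat p}\sup_{p\in\mathcal P}P^n\big(d_{TV}(\hat p,p)\ge c\,\Gamma_n\big)\ge1/8 .
\]
\end{theorem}

\begin{proof}
Write $\gamma=\Gamma_n\le1$. Put $b_i=\max\{\gamma^{1/\beta_i},1/N_i\}$ for
$i\le d_y$ and $b_i=\gamma^{1/\beta_i}$ for $i>d_y$. For
$J=\{i\le d_y: b_i=1/N_i\}$, the inequality $\gamma\le\Gamma_{n,J}$ reads
$n\gamma^2\prod_ib_i\le1$. Let $h_i=(2/N_i)\max\{1,\lfloor N_ib_i/2\rfloor\}$
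for $i\le d_y$ and $h_i=b_i$ otherwise. Then $b_i/2\le h_i\le\min\{2b_i,1\}$.
Starting at the origin, pack $[0,1]^d$ with $M=\prod_i\lfloor1/h_i\rfloor$
adjacent boxes with sides $h_i$ and lower corners $z^1,\ldots,z^M$. Their common
volume $v$ satisfies
\[
Mv\ge2^{-d},\qquad n\gamma^2v\le2^d .
\]

Fix a nonzero $g\in C^\infty(\R)$ supported in $[0,1]$, with $0\le g\le1$ on
$[0,1/2]$ and $g(1-t)=-g(t)$. Fix also a smooth, compactly supported density
$f_*$ that equals a constant $c_*>0$ on $[0,1]^d$. Replacing $f_*$ by
$\rho^df_*(\rho\,\cdot)$ with small $\rho$, we may assume
$f_*\in\mathcal C^{\beta_1,\ldots,\beta_d,L/2}$, by Lemma \ref{lm:holder} with
$\gamma=1$. For $w\in\{0,1\}^M$ define
\[
f_w=f_*+\lambda\gamma\sum_{l=1}^Mw_lg_l,\qquad
g_l(z)=\prod_{i=1}^dg\big((z_i-z_i^l)/h_i\big).
\]
Since $h_i\ge\gamma^{1/\beta_i}/2$, we have
$\|D^k(f_w-f_*)\|_\infty\le C_k\lambda\gamma^{1-\wt k}$. For a small constant
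$\lambda\le c_*/2$, Lemma \ref{lm:holder} therefore shows that $f_w$ is a density
inducing some $p_w\in\mathcal P$.

For $i\le d_y$, $h_i/2$ is a multiple of $1/N_i$. So for fixed $x$, each set
$A_y$ carries at most one bump $g_l$, and that bump does not change sign there.
Thus rounding causes no cancellation:
\[
d_{TV}(p_w,p_{w'})=\lambda\gamma v\|g\|_1^d\,D(w,w'),
\]
where $D$ is the Hamming distance. If $D(w,w')=1$, then for small $\lambda$
\[
d_H^2(P_w^n,P_{w'}^n)\le n\,d_H^2(f_w,f_{w'})\le2n\lambda^2\gamma^2v/c_*\le1/4 ,
\]
so the two error probabilities of any test between $P_w^n$ and $P_{w'}^n$ sum to
at least $1/2$.

Given $\hat p$, let $p_{\hat w}$ be a hypothesis nearest to it. Draw $w$
uniformly. Each coordinate of $\hat w$ is wrong with probability at least $1/4$,
so $ED(\hat w,w)\ge M/4$. As $D\le M$, the event $D(\hat w,w)\ge M/8$ has
probability at least $1/8$. On this event
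$d_{TV}(\hat p,p_w)\ge d_{TV}(p_{\hat w},p_w)/2\ge
\lambda2^{-d-4}\|g\|_1^d\,\gamma$.
\end{proof}

\section{Posterior Contraction Rates for a Mixture of Normals Model}\label{sec:upper}

\subsection{Model and Prior}\label{sec:prior}

The model density $p(\cdot|\theta,m)$ is induced through \eqref{eq:latent} by
\[
f(z|\theta,m)=\sum_{j=1}^m\alpha_j\phi_\sigma(z-\mu_j),\qquad
\theta=(\alpha,\mu,\sigma).
\]
The prior $\Pi$ is that of NP. All constants in it are positive, except that
$\tau_1\ge0$. The number of components has
$\Pi(m=i)\propto\exp\{-a_{10}i(\log i)^{\tau_1}\}$ for $i\ge2$, and $\alpha$
given $m$ is Dirichlet$(a/m,\ldots,a/m)$. The $\mu_{ji}$ and $\sigma_i$ are
independent of each other and of $(m,\alpha)$. Each $\mu_{ji}$ has a density at
least $a_{11}\exp(-a_{12}|\mu_{ji}|^{\tau_2})$, and
\begin{equation}\label{eq:sigmalb}
\Pi\{s<\sigma_i^{-2}<s(1+t)\}\ge a_6s^{a_7}t^{a_8}e^{-a_9\sqrt s},
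\qquad s>0,\ t\in(0,1).
\end{equation}
Finally, for all large $s$,
\begin{equation}\label{eq:priortails}
\Pi(|\mu_{ji}|>s)\le e^{-a_{13}s^{\tau_3}},\qquad
\Pi(\sigma_i^{-2}\ge s)\le a_1e^{-a_2s^{a_3}},\qquad
\Pi(\sigma_i^{-2}<1/s)\le a_4s^{-a_5}.
\end{equation}

The derivatives of a univariate normal density with respect to its mean and its
log scale have $L_1$ norms at most $1/\sigma$ and $2$. Hence
\begin{equation}\label{eq:lip}
\|f(\cdot|\theta,m)-f(\cdot|\theta',m)\|_1\le\|\alpha-\alpha'\|_1+
\sum_{i=1}^d\Big\{\max_j\frac{|\mu_{ji}-\mu'_{ji}|}{\sigma_i'}
+2\Big|\log\frac{\sigma_i}{\sigma'_i}\Big|\Big\}.
\end{equation}

\subsection{Assumptions on the Data Generating Process}\label{sec:dgp}

Fix $J\subset\{1,\ldots,d_y\}$. Write $r$ for the cardinality of $J^c$ and
$\beta=\beta_{J^c}$. Let $u\in\R^r$ collect the latent and continuous coordinates
with indices in $J^c$. Rounding only the coordinates in $J$ gives the density
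\[
f_{0J}(y_J,u)=\int_{A_{y_J}}f_0(\tilde y_J,u)\,d\tilde y_J
=\pi_{0J}(y_J)\,f_{0|J}(u|y_J)
\]
on $\Y_J\times\R^r$, where $\Y_J=\prod_{i\in J}\Y_i$,
$A_{y_J}=\prod_{i\in J}A_{y_i}$, and $\pi_{0J}$ is the marginal of $y_J$. Define
$f_J(y_J,u|\theta,m)$ from the model in the same way.

When $r>0$, the first three assumptions are imposed on every
$f=f_{0|J}(\cdot|y_J)$ with $\pi_{0J}(y_J)>0$. Their constants do not depend on
$y_J$ or $n$.

\begin{assumption}\label{as:tail}
$f(u)\le\bar f_0\exp(-b\|u\|^\tau)$ for some $\bar f_0,b,\tau>0$.
\end{assumption}

\begin{assumption}\label{as:smooth}
$f$ satisfies Definition \ref{def:smooth} on $\R^r$ with coefficients
$(\beta_i)_{i\in J^c}$ and an envelope such that
$L(u+v,v')\le\tilde L(u)\exp\{\tau_0(\|v\|^2+\|v'\|^2)\}$ for all $u,v,v'$, where
$\tau_0\ge0$.
\end{assumption}

\begin{assumption}\label{as:moment}
$\int_{\{f>0\}}Vf\le\bar F<\infty$, where
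$V=(\tilde L/f)^2+\sum_{0<\wt k<1}(|D^kf|/f)^{2/\wt k}$.
\end{assumption}

\begin{assumption}\label{as:N}
$N_J=o(n^{1-\nu})$ for some $\nu>0$.
\end{assumption}

These follow from Assumptions 4.1, 4.3, 4.4 and 4.5 of NP, respectively. Their
Assumption 4.2, on the latent tails, is not needed, and their moment exponent
$2+\varepsilon$ is lowered to $2$.

The weaker envelope condition matters. NP require
$L(u,v)=\tilde L(u)e^{\tau_0\|v\|^2}$ and
$\tilde L(u+v)\le\tilde L(u)e^{\tau_0\|v\|^2}$. Applying the latter inequality
along ever finer subdivisions of $v$ forces $\tilde L$ to be constant, and then
the moment condition forces $\{f>0\}$ to have finite measure. We therefore take
care to allow zeros of $f$. Our assumptions also cover normal densities: for the
standard one, take $\tilde L(u)=Ce^{-0.4\|u\|^2}$ and $\tau_0$ large.

\subsection{Posterior Contraction Rates}

Let $\kappa=\max\{1,\tau_1,\tau_2/\tau\}$ if $r>0$, and $\kappa=\max\{1,\tau_1\}$
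if $r=0$. Define
\[
t_J^*=\frac{r/2+r/\tau+1/(2\beta)+\kappa}{2+1/\beta},
\]
which is $\kappa/2$ when $r=0$.

\begin{theorem}\label{th:main}
Let the conditions of Sections \ref{sec:prior} and \ref{sec:dgp} hold for $J$.
If $\epsilon_n=\Gamma_{n,J}(\log n)^{t_J}$ with
$t_J>t_J^*+\max\{0,(1-\tau_1)/2\}$, then
\[
\Pi\big(p:d_{TV}(p,p_0)>\epsilon_n\,\big|\,Y^n,X^n\big)\to0
\quad\text{in $P_0^n$-probability.}
\]
\end{theorem}

This contains Theorem 4.1 of NP, where the role of $t_J^*$ is played by
$t_{J0}=t_J^*+(r+1/\beta)/(4+2/\beta)$. A union bound over the finitely many sets
$J$ gives their Corollary 4.1.

\begin{corollary}
If the conditions of Theorem \ref{th:main} hold for every $J$, then its
conclusion holds with $\epsilon_n=\min_J\Gamma_{n,J}(\log n)^{t_J}$, which is
$\Gamma_n$ up to a log factor.
\end{corollary}

\subsection{Proof of Posterior Contraction Results}

From now on $n$ is large. Put
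\[
\ell=\log n,\qquad \te=\Gamma_{n,J}\,\ell^{\,t_J^*},\qquad \eta=\te/\sqrt\ell .
\]
Assumption \ref{as:N}, the inequality $t_J^*\ge1/2$, and the definition of
$t_J^*$ give
\begin{equation}\label{eq:eta}
n^{-1/2}\le\eta\le n^{-c},\qquad
N_J\,\eta^{-1/\beta}\ell^{\,r/2+r/\tau+\kappa}=n\te^2 .
\end{equation}

Let $B=[-R,R]^r$ with $R=(6\ell/b)^{1/\tau}$. By Assumption \ref{as:tail}, each
$f_{0|J}(\cdot|y_J)$ gives mass at most $n^{-2}$ to $B^c$. Let $f_{0J}^B$ be
$f_{0J}$ conditioned on $u\in B$, and let $p_0^B$ be the density of $(y,x)$ that
it induces. Then
\begin{equation}\label{eq:trunc}
f_{0J}^B\le C,\qquad d_{TV}(p_0^B,p_0)\le d_{TV}(f_{0J}^B,f_{0J})\le2n^{-2}.
\end{equation}
If $r=0$, then $\R^r=B$ is a single point, $f_{0|J}=1$, and we set $R=1$.

The main work is the following prior thickness bound. It replaces Theorem 4.2 of
NP, which concerns the untruncated density.

\begin{theorem}\label{th:thick}
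There is a set $S$ of parameters $(\theta,m)$ such that
$\Pi(S)\ge\exp(-Cn\te^2)$ and $d_{KL}(p_0^B,p(\cdot|\theta,m))\le C\te^2$ on $S$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{th:main}]
By \eqref{eq:trunc}, the laws of samples of size $n$ from $p_0$ and from $p_0^B$
are within $2/n$ of each other. So we may draw the data from $p_0^B$, and it
suffices to bound the posterior mass of $U=\{p:d_{TV}(p,p_0^B)>\epsilon_n/2\}$.
Fix $\zeta$ with $0<\zeta<2(t_J-t_J^*)-\max\{0,1-\tau_1\}$, and put
$\lambda_n=n\te^2\ell^{\zeta/2}=o(n\epsilon_n^2)$.

Let $p_n^B$ be the joint density of the data, and let $\bar p_n$ be their
marginal density under the prior. Restricting the prior to $S$ and applying
Jensen's inequality gives $E\log(p_n^B/\bar p_n)\le Cn\te^2$. The negative part
of this logarithm is at most $\bar p_n/p_n^B$, which has mean at most one. By
Markov's inequality, the event $E_1=\{p_n^B\le e^{\lambda_n}\bar p_n\}$ has
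probability tending to one.

Lemma \ref{lm:sieve} provides a sieve $\mathcal F_n$ with
$\Pi(\mathcal F_n^c)=o(e^{-\lambda_n})$ and a family $\mathcal S_n$ of
$e^{o(n\epsilon_n^2)}$ sets. For each $p\in U\cap\mathcal F_n$, some
$A\in\mathcal S_n$ has $P(A)-P_0^B(A)\ge\epsilon_n/8$. Let $E_2$ be the event that
the empirical frequency of every $A\in\mathcal S_n$ is at most
$P_0^B(A)+\epsilon_n/16$. By Hoeffding's inequality, $E_2$ has probability
tending to one, while $P^n(E_2)\le e^{-n\epsilon_n^2/128}$ for
$p\in U\cap\mathcal F_n$. Bayes' formula and Fubini's theorem now give
\[
E\big[\Pi(U|Y^n,X^n)1_{E_1\cap E_2}\big]\le e^{\lambda_n}\int_UP^n(E_2)\,d\Pi
\le e^{\lambda_n}\big\{e^{-n\epsilon_n^2/128}+\Pi(\mathcal F_n^c)\big\}\to0 .
\qedhere
\]
\end{proof}

\subsubsection{Approximation by a Mixture on a Grid}

In this subsection $r>0$, $f=f_{0|J}(\cdot|y_J)$, and
$\sigma_i=\eta^{1/\beta_i}$ for $i\in J^c$. Let $K$ denote convolution with
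$\phi_{\sqrt2\sigma}$. Fix an integer $q\ge\max_i\beta_i$ and put
\[
T=\sum_{j=1}^q(-1)^{j-1}\binom qjK^{j-1},\qquad\text{so that}\qquad KT=I-(I-K)^q .
\]
The coefficients of $T$ sum to $1$, and their absolute values sum to less than
$2^q$.

\begin{lemma}\label{lm:cont}
The function $h=(Tf)_+$ satisfies $d_H(f,Kh)\lesssim\eta$.
\end{lemma}

\begin{proof}
We have $K^jf(u)=Ef(u+\sigma Z_j)$ with $Z_j\sim N(0,2jI_r)$. The weight
$W(z)=\exp\{\|z\|^2/(8q)\}$ has $EW(Z_j)<\infty$ for $j\le q$. Since
$\max_i\sigma_i\to0$, Taylor's formula (Lemma \ref{lm:taylor}) gives
\begin{equation}\label{eq:taylor}
\Big|f(u+\sigma z)-\sum_{\wt k<1}\eta^{\wt k}D^kf(u)\frac{z^k}{k!}\Big|
\lesssim\eta\tilde L(u)W(z)^{1/2}.
\end{equation}

\emph{Bias.} The polynomial in \eqref{eq:taylor} has degree less than $q$. Its
expectation at $z=Z_j$ is thus a polynomial in $j$ of degree less than $q$, which
a $q$th difference annihilates. Hence
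\begin{equation}\label{eq:bias}
|KTf(u)-f(u)|=\Big|\sum_{j=0}^q(-1)^j\binom qjEf(u+\sigma Z_j)\Big|
\lesssim\eta\tilde L(u).
\end{equation}

\emph{Negative part.} Suppose $f(u)>0$, and divide \eqref{eq:taylor} by $f(u)$.
We use $t\le\delta+\delta^{1-s}t^s$, valid for $t\ge0$, $\delta>0$, $s\ge1$.
Apply it with $s=2/\wt k$ to the absolute value of each term with $k\ne0$, and
with $s=2$ to the remainder. For a small enough constant $\delta$, this gives
\begin{equation}\label{eq:osc}
\Big|\frac{f(u+\sigma z)}{f(u)}-1\Big|\le2^{-q}+C\eta^2V(u)W(z).
\end{equation}
Averaging over $z=Z_0,\ldots,Z_{q-1}$ with the coefficients of $T$ yields
$|Tf-f|\le f+C\eta^2Vf$. Therefore $(Tf)_-\lesssim\eta^2Vf$ on $\{f>0\}$.

For the zeros of $f$, note that \eqref{eq:osc} also implies
$1\{f(u+\sigma z)=0\}\lesssim\eta^2V(u)W(z)$ when $f(u)>0$. By the symmetry of
$Z_j$, for $j\le q$,
\[
\int_{\{f=0\}}K^jf=\int f(u)\Pr\{f(u+\sigma Z_j)=0\}\,du\lesssim\eta^2 .
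\]
Combining the two regions and using Assumption \ref{as:moment}, we get
\begin{equation}\label{eq:neg}
\int(Tf)_-+\int_{\{f=0\}}|KTf|\lesssim\eta^2 .
\end{equation}

\emph{Conclusion.} Put $g=KTf$. Then $Kh\ge g_+$ and $Kh-g=K(Tf)_-$. Where $f>0$,
passing through $\sqrt{g_+}$ gives
\[
(\sqrt f-\sqrt{Kh})^2\le2(f-g)^2/f+2K(Tf)_- .
\]
Where $f=0$, the left side is at most $|g|+K(Tf)_-$. Integrate, and apply
\eqref{eq:bias}, \eqref{eq:neg} and Assumption \ref{as:moment}.
\end{proof}

Let $\delta_i=\sigma_i/\sqrt\ell$, $\Lambda=\prod_{i\in J^c}\delta_i\Z$, and
$G=\Lambda\cap B$. The grid $G$ does not depend on $y_J$, and
\begin{equation}\label{eq:card}
|G|\asymp\prod_{i\in J^c}R/\delta_i\asymp\eta^{-1/\beta}\ell^{\,r/2+r/\tau}.
\end{equation}

\begin{lemma}\label{lm:grid}
There is a probability vector $(w_\xi)_{\xi\in G}$ such that
$d_H\big(f,\sum_{\xi\in G}w_\xi\phi_\sigma(\cdot-\xi)\big)\lesssim\eta$.
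\end{lemma}

\begin{proof}
By Poisson summation, uniformly in $t\in\R$,
\[
\delta_i\sum_{j\in\Z}\phi_{\sigma_i/\sqrt2}(j\delta_i-t)
=\sum_{k\in\Z}e^{-\pi^2k^2\ell}\cos(2\pi kt/\delta_i)=1+O(n^{-9}).
\]
Also, $\phi_\sigma(u-\xi)\phi_\sigma(\xi-v)=
\phi_{\sqrt2\sigma}(u-v)\,\phi_{\sigma/\sqrt2}(\xi-(u+v)/2)$. Sum this identity
over $\xi\in\Lambda$ and integrate it against $h(v)\,dv$. With the nonnegative
weights $\omega_\xi=(\phi_\sigma*h)(\xi)\prod_i\delta_i$, we obtain
\[
g(u):=\sum_{\xi\in\Lambda}\omega_\xi\phi_\sigma(u-\xi)=\{1+O(n^{-9})\}\,Kh(u).
\]
Since $\int h\le2^q$, Lemma \ref{lm:cont} and \eqref{eq:eta} give
$d_H(f,g)\lesssim\eta$.

A component centered outside $B$ has at least half of its mass outside $B$. Hence
\[
\sum_{\xi\notin B}\omega_\xi\le2\int_{B^c}g\le4\int_{B^c}f+4d_H^2(f,g)\lesssim\eta^2,
\]
and deleting these components costs $O(\eta)$ in $d_H$. Normalizing the remaining
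weights at most doubles the distance to $f$, because $\sqrt f$ is a unit vector
in $L_2$.
\end{proof}

\subsubsection{Proof of Theorem \ref{th:thick}}

Let $w_{\xi|y_J}$ be the weights from Lemma \ref{lm:grid}, chosen arbitrarily if
$\pi_{0J}(y_J)=0$. If $r=0$, then $G$ is one point, with weight one. Take
$m=N_J|G|$. By \eqref{eq:eta} and \eqref{eq:card},
\[
m\ell^\kappa\asymp n\te^2,\qquad 2\le m\le n .
\]
Index the components by $j=(y_J,\xi)\in\Y_J\times G$, and define $\theta^\star$ by
\[
\mu_j^\star=(y_J,\xi),\qquad
\alpha_j^\star=\pi_{0J}(y_J)w_{\xi|y_J},\qquad
\sigma_i^\star=\begin{cases}1/(4N_i\sqrt\ell),&i\in J,\\
\eta^{1/\beta_i},&i\in J^c.\end{cases}
\]
Note that $1/(4m\ell)\le\sigma_i^\star\le1$. Let $S$ consist of the parameters
with this $m$ such that, for all $i$ and $j$,
\[
|\mu_{ji}-\mu_{ji}^\star|\le\frac{\sigma_i^\star}n,\qquad
1<\Big(\frac{\sigma_i^\star}{\sigma_i}\Big)^2<1+\frac1n,\qquad
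\alpha_j\ge\Big(1-\frac2n\Big)\alpha_j^\star+\frac1{nm}.
\]

\emph{Divergence.} Under $\theta^\star$, component $(y_J,\xi)$ puts mass at most
$2dn^{-2}$ on $\{\tilde y_J\notin A_{y_J}\}$, by the normal tail bound. So
$f_J(\cdot|\theta^\star,m)$ is within $O(n^{-2})$ in $L_1$ of
\[
(y_J,u)\mapsto\pi_{0J}(y_J)\sum_{\xi\in G}w_{\xi|y_J}\phi_{\sigma^\star_{J^c}}(u-\xi).
\]
By Lemma \ref{lm:grid}, this density is within $O(\eta)$ of $f_{0J}$ in $d_H$.
On $S$ we have $\|\alpha-\alpha^\star\|_1\le4/n$, so by \eqref{eq:lip} the move
from $\theta^\star$ to $\theta$ costs $O(1/n)$ in $L_1$. Together with
\eqref{eq:trunc} and $1/n\le\eta^2$, these bounds give
\[
d_H^2\big(f_{0J}^B,f_J(\cdot|\theta,m)\big)\lesssim\eta^2\quad\text{on }S .
\]
Every $u\in B$ has a point $\xi\in G$ with $|u_i-\xi_i|\le\sigma_i^\star$ for all
$i\in J^c$. The single component $(y_J,\xi)$ then shows that
$f_J(y_J,u|\theta,m)\gtrsim1/(nm)\ge n^{-2}$. Thus
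$f_{0J}^B/f_J(\cdot|\theta,m)\lesssim n^2$ everywhere, and \eqref{eq:KLH} yields
\[
d_{KL}\big(p_0^B,p(\cdot|\theta,m)\big)\le
d_{KL}\big(f_{0J}^B,f_J(\cdot|\theta,m)\big)\lesssim\ell\eta^2=\te^2 .
\]

\emph{Prior mass.} There are four factors.
\begin{itemize}
\item The value $m$ has probability at least $\exp(-Cm\ell^{\tau_1})$.
\item Each of the $md$ constraints on the means has probability at least
$(2\sigma_i^\star/n)a_{11}e^{-a_{12}(R+1)^{\tau_2}}\ge\exp(-C\ell^\kappa)$.
\item By \eqref{eq:sigmalb} and $1\le1/\sigma_i^\star\le4m\ell$, each constraint
on a scale has probability at least $\exp(-Cm\ell)$.
\item The lower bounds on the $\alpha_j$ sum to $1-1/n$, so they define a simplex
of volume $n^{-(m-1)}/(m-1)!$. On it the Dirichlet density
$\Gamma(a)\Gamma(a/m)^{-m}\prod_j\alpha_j^{a/m-1}$ is at least
$(Cm)^{-m}(nm)^{-a}$. Its probability is therefore at least $\exp(-Cm\ell)$.
\end{itemize}
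Multiplying, $\Pi(S)\ge\exp(-Cm\ell^\kappa)\ge\exp(-C'n\te^2)$. \qed

\section{Future Work}

Lemma \ref{lm:grid} places the atoms on a grid that depends on the density only
through the constants in the assumptions. It may therefore also shorten proofs
for mixtures whose weights depend on covariates. We have not addressed whether
the remaining log factor is necessary for this prior.

\begin{thebibliography}{99}\small

\bibitem[Assouad(1983)]{Ass83}
Assouad, P. (1983). Deux remarques sur l'estimation.
\emph{C. R. Acad. Sci. Paris S\'er. I} 296, 1021--1024.

\bibitem[Birg\'e and Massart(1998)]{BM98}
Birg\'e, L. and P. Massart (1998). Minimum contrast estimators on sieves:
exponential bounds and rates of convergence. \emph{Bernoulli} 4, 329--375.

\bibitem[Canale and Dunson(2015)]{CD15}
Canale, A. and D. B. Dunson (2015). Bayesian multivariate mixed-scale density
estimation. \emph{Statistics and Its Interface} 8, 195--201.

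\bibitem[de Jonge and van Zanten(2010)]{JZ10}
de Jonge, R. and J. H. van Zanten (2010). Adaptive nonparametric Bayesian
inference using location-scale mixture priors. \emph{Ann. Statist.} 38,
3300--3320.

\bibitem[Efromovich(2011)]{Efr11}
Efromovich, S. (2011). Nonparametric estimation of the anisotropic probability
density of mixed variables. \emph{J. Multivariate Anal.} 102, 468--481.

\bibitem[Ghosal et al.(2000)]{GGV00}
Ghosal, S., J. K. Ghosh and A. W. van der Vaart (2000). Convergence rates of
posterior distributions. \emph{Ann. Statist.} 28, 500--531.

\bibitem[Ghosal and van der Vaart(2001)]{GV01}
Ghosal, S. and A. W. van der Vaart (2001). Entropies and rates of convergence for
maximum likelihood and Bayes estimation for mixtures of normal densities.
\emph{Ann. Statist.} 29, 1233--1263.

\bibitem[Ghosal and van der Vaart(2007)]{GV07}
Ghosal, S. and A. W. van der Vaart (2007). Posterior convergence rates of
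Dirichlet mixtures at smooth densities. \emph{Ann. Statist.} 35, 697--723.

\bibitem[Hall and Titterington(1987)]{HT87}
Hall, P. and D. M. Titterington (1987). On smoothing sparse multinomial data.
\emph{Austral. J. Statist.} 29, 19--37.

\bibitem[Kruijer et al.(2010)]{KRV10}
Kruijer, W., J. Rousseau and A. van der Vaart (2010). Adaptive Bayesian density
estimation with location-scale mixtures. \emph{Electron. J. Stat.} 4, 1225--1257.

\bibitem[Ling et al.(2014)]{LLBS14}
Ling, C., L. Luzzi, J.-C. Belfiore and D. Stehl\'e (2014). Semantically secure
lattice codes for the Gaussian wiretap channel. \emph{IEEE Trans. Inform. Theory}
60, 6399--6416. See Lemma 8 of arXiv:1210.6673.

\bibitem[Ma et al.(2024)]{MWY24}
Ma, Y., Y. Wu and P. Yang (2024). On the best approximation by finite Gaussian
mixtures. arXiv:2404.08913.

\bibitem[Naulet and Rousseau(2016)]{NR16}
Naulet, Z. and J. Rousseau (2016). Tails assumptions and posterior concentration
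rates for mixtures of Gaussians. arXiv:1608.06536.

\bibitem[Norets and Pelenis(2018)]{NP18}
Norets, A. and J. Pelenis (2018). Adaptive Bayesian estimation of mixed
discrete-continuous distributions under smoothness and sparsity.
arXiv:1806.07484.

\bibitem[Norets and Pelenis(2022)]{NP22}
Norets, A. and J. Pelenis (2022). Adaptive Bayesian estimation of
discrete-continuous distributions under smoothness and sparsity.
\emph{Econometrica} 90, 1355--1377.

\bibitem[Regev(2009)]{Reg09}
Regev, O. (2009). On lattices, learning with errors, random linear codes, and
cryptography. \emph{J. ACM} 56, Article 34.

\bibitem[Rousseau(2010)]{Rou10}
Rousseau, J. (2010). Rates of convergence for the posterior distributions of
mixtures of Betas and adaptive nonparametric estimation of the density.
\emph{Ann. Statist.} 38, 146--180.

\bibitem[Shen et al.(2013)]{STG13}
Shen, W., S. T. Tokdar and S. Ghosal (2013). Adaptive Bayesian multivariate
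density estimation with Dirichlet mixtures. \emph{Biometrika} 100, 623--640.

\bibitem[Yatracos(1985)]{Yat85}
Yatracos, Y. G. (1985). Rates of convergence of minimum distance estimators and
Kolmogorov's entropy. \emph{Ann. Statist.} 13, 768--774.

\bibitem[Zhang(2009)]{Zha09}
Zhang, C.-H. (2009). Generalized maximum likelihood estimation of normal mixture
densities. \emph{Statist. Sinica} 19, 1297--1318.

\end{thebibliography}

\appendix
\section{Appendix}

\subsection{Auxiliary Result for Lower Bounds}

\begin{lemma}\label{lm:holder}
Let $\gamma>0$ and $F\in C^\infty(\R^d)$. If
$\|D^kF\|_\infty\le A\gamma^{1-\wt k}$ whenever $\sum_ik_i\le1+\max_i\beta_i$,
then $F\in\mathcal C^{\beta_1,\ldots,\beta_d,2A}$.
\end{lemma}

\begin{proof}
If $\wt k<1\le\wt k+1/\beta_j$, then $s=\beta_j(1-\wt k)\in(0,1]$. With $e_j$ the
$j$th unit vector,
\[
|D^kF(z+te_j)-D^kF(z)|\le2A\gamma^{1-\wt k}\min\{1,|t|\gamma^{-1/\beta_j}\}
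\le2A|t|^s ,
\]
because $\min\{1,x\}\le x^s$. For a general increment, change one coordinate at a
time.
\end{proof}

\subsection{Auxiliary Results for Posterior Contraction Rates}

The first lemma is the coordinatewise expansion also used by NP. We label the
coordinates in $J^c$ by $1,\ldots,r$.

\begin{lemma}\label{lm:taylor}
Under Assumption \ref{as:smooth}, with $\rho=\max_i|v_i|^{\beta_i}$,
\[
\Big|f(u+v)-\sum_{\wt k<1}D^kf(u)\frac{v^k}{k!}\Big|
\lesssim\rho\,\tilde L(u)e^{\tau_0\|v\|^2}.
\]
\end{lemma}

\begin{proof}
Let $v^{(i)}=(0,\ldots,0,v_{i+1},\ldots,v_r)$. Start from $f(u+v^{(0)})$ and
expand in one coordinate at a time. Before step $i$, the main terms are
$D^kf(u+v^{(i-1)})v^k/k!$, where $\wt k<1$ and $k$ is supported on the first
$i-1$ coordinates. Expand each in coordinate $i$ around $u+v^{(i)}$, up to the
largest order $j$ for which $k'=k+je_i$ has $\wt{k'}<1$. This produces the main
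terms for the next step and an error
\[
\frac{v^{k'}}{k'!}\big\{D^{k'}f(u+v^{(i)}+te_i)-D^{k'}f(u+v^{(i)})\big\},
\qquad|t|\le|v_i| .
\]
Since $j$ is maximal, Definition \ref{def:smooth} applies in direction $i$. It
bounds the error by
\[
\rho^{\wt{k'}}L(u+v^{(i)},te_i)\,\rho^{1-\wt{k'}}\le\rho\,\tilde L(u)e^{\tau_0\|v\|^2}.
\]
After $r$ steps only the stated polynomial and a bounded number of such errors
remain.
\end{proof}

\begin{lemma}\label{lm:sieve}
Let $U$, $\zeta$ and $\lambda_n$ be as in the proof of Theorem \ref{th:main}.
There are a set $\mathcal F_n$ of model densities and a finite family
$\mathcal S_n$ of sets such that $\Pi(\mathcal F_n^c)=o(e^{-\lambda_n})$,
$\log|\mathcal S_n|=o(n\epsilon_n^2)$, and
\[
\max_{A\in\mathcal S_n}\{P(A)-P_0^B(A)\}\ge\epsilon_n/8
\quad\text{for all }p\in U\cap\mathcal F_n .
\]
\end{lemma}

\begin{proof}
If $r=0$, the sample space has $N_J=o(n\epsilon_n^2)$ points. Take
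$\mathcal F_n$ to be the whole model and $\mathcal S_n$ to be all subsets. The
set $A=\{p>p_0^B\}$ has the required property.

If $r>0$, put $H=\lceil n\te^2\ell^{\,\zeta-\min\{\tau_1,1\}}\rceil$. Let
$\mathcal F_n$ consist of the densities with
\[
m\le H,\qquad|\mu_{ji}|\le n^{1/\tau_3},\qquad n^{-1/(2a_3)}\le\sigma_i\le e^n .
\]
Since $n^{1/(2\beta+1)}\le n\te^2\le n^{1-c}$, we have $\log H\asymp\ell$,
$H\le n$, and $\lambda_n=o(n)$. The prior on $m$ and \eqref{eq:priortails} give
\[
\Pi(\mathcal F_n^c)\lesssim e^{-a_{10}H(\log H)^{\tau_1}}+He^{-cn}
=o(e^{-\lambda_n}),
\]
because $H(\log H)^{\tau_1}\gtrsim\lambda_n\ell^{\zeta/2}$.

Round $\alpha_1,\ldots,\alpha_{m-1}$ down to multiples of $n^{-2}$, the
$\mu_{ji}$ to multiples of $n^{-1-1/(2a_3)}$, and the $\log\sigma_i$ to multiples
of $1/n$. By \eqref{eq:lip}, this moves a density by $O(1/n)\le\epsilon_n/8$.
Each of the $O(H)$ coordinates takes at most $n^C$ rounded values. So
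$\mathcal F_n$ has an $\epsilon_n/8$-net whose log cardinality is
$O(H\ell)=o(n\epsilon_n^2)$, by the choice of $\zeta$.

Let $\mathcal S_n$ consist of the sets $\{p'>p_0^B\}$ with $p'$ in the net. For
$p\in U\cap\mathcal F_n$, choose $p'$ within $\epsilon_n/8$ of $p$, and let $A$
be its set. Then
\[
P(A)-P_0^B(A)\ge\tfrac12d_{TV}(p',p_0^B)-\tfrac12d_{TV}(p,p')
\ge\frac{3\epsilon_n}{16}-\frac{\epsilon_n}{16}=\frac{\epsilon_n}8 . \qedhere
\]
\end{proof}

\end{document}
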